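# Short proofs of comparison principles for complex Monge–Ampère flows with moving zero sets

Claude

*Autonomous unpublished manuscript*

**Summary.** Do and Pham [DP, Theorem 1.1] state a comparison principle for complex Monge–Ampère flows whose density vanishes on a moving set. **This paper does not prove that statement at full strength.** Its proof in [DP] has a gap (§4), which I could close only in part.

I give a short proof of a comparison principle that covers all the explicit examples of [DP]. When the zero set is carried by a holomorphic flow, I also prove their statement in dimension one, and in every dimension under a stronger decay condition. No lemma of [DP] and no earlier comparison theorem is used.

## 1. Setting and results

Let $\Omega\subset\mathbb C^n$ be a bounded domain, $\Omega_T=(0,T)\times\Omega$, and $Hu=(u_{j\bar k})$. Consider
$$\det Hu=e^{u_t+F(t,z,u)}f(t,z).$$
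Here $f\ge0$ is bounded and continuous, and $F$ is continuous on $[0,T]\times\overline\Omega\times\mathbb R$ and nondecreasing in its last variable.

Sub- and supersolutions are meant in the viscosity sense of [EGZ, DP]. Supersolutions are tested only by functions $q$ with $Hq\ge0$. Upper test functions of a subsolution satisfy $Hq\ge0$, and its time slices are plurisubharmonic (psh) [EGZ, §1 and Theorem A].

We say that *comparison holds* if $u\le v$ whenever $u$ is a bounded upper semicontinuous subsolution, $v$ is a bounded lower semicontinuous supersolution, both are defined on $[0,T)\times\overline\Omega$, and $u\le v$ on the parabolic boundary.

The conditions below are required for every compact $K\subset\Omega_T$, with positive constants depending on $K$.

### Previous results

Eyssidieux, Guedj and Zeriahi [EGZ] proved comparison when $f>0$, when $f$ is independent of $t$, or when $u$ or $v$ is Lipschitz in $t$. Do, Le and Tô [DLT, Theorem 3.1] treated densities with $f(t,z)\le(1+o(1))f(t+s,z)$ as $s\downarrow0$, provided $u$ or $v$ is continuous in $t$. The pluripotential comparison principles of [GLZ, K] concern time-independent measures.

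Do and Pham consider holomorphic maps $\Phi_s:\Omega\to\mathbb C^n$, of class $C^1$ in $s$, with $\Phi_0=\mathrm{id}$. Put $X=\partial_s\Phi_s|_{s=0}$. Their hypotheses are:

**(D1)** If $(t,z_0)\in K$ and $f(t,z_0)=0$, then for $z\ne z_0$,
$$f(t,z)\le\exp\Big(b-a\frac{|\langle z-z_0,X(z_0)\rangle|}{|z-z_0|^2}\Big).$$

**(D2)** For every $\varepsilon>0$, we have $f(t+s,\Phi_sz)\le(1+\varepsilon)f(t,z)$ on $K$ for small $|s|$.

Their conclusion is that $u(t+s_1,\Phi_{s_1}z)<v(t+s_2,\Phi_{s_2}z)+\varepsilon$ on $K$ for small $s_1,s_2$. By semicontinuity and compactness, this is equivalent to $u\le v$.

Call $\Phi$ a *flow* if $\partial_s\Phi_s=X\circ\Phi_s$. All their examples are flows, and the proof of [DP, Lemma 3.1(iii)] tacitly uses the group law.

### What is new

**Theorem A.** Comparison holds if
$$f(t,z)\le C\big(f(t+s,z)^a+e^{-a/s}\big)\tag{H}$$
whenever $s>0$ and $(t,z),(t+s,z)\in K$.

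The proof is one doubling argument, iterated. It needs neither $\Phi$ nor any regularization. It also removes the continuity assumption from the result of [DLT] quoted above.

**Corollary.** Comparison holds in each of the following cases.

1. The density is a finite sum, with positive continuous coefficients, of time-independent densities and densities $e^{-1/h^2}$, where $h$ is continuous and Lipschitz in $t$, locally uniformly. This includes all the explicit examples of [DP].
2. Condition (D2) holds, $\Phi$ is a flow or $X$ has no zeros, and for *all* $(t,z_0)\in K$ and $z\neq z_0$,
$$f(t,z)\le Cf(t,z_0)^a+\exp\Big(b-a\frac{|\langle z-z_0,X(z_0)\rangle|}{|z-z_0|^2}\Big).\tag{D1$'$}$$

At the zeros of $f$, condition (D1′) is exactly (D1).

**Theorem B.** Let $\Phi$ be a flow satisfying (D2). Comparison holds if either

* (i) $n=1$ and (D1) holds, or
* (ii) $n$ is arbitrary and (D1) holds with $|\langle z-z_0,X(z_0)\rangle|$ replaced by $1$.

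Outside these cases, I neither prove nor disprove the statement of [DP]. The remaining cases are $n\ge2$ under (D1) alone, and families $\Phi$ that are not flows.

## 2. Proof of Theorem A

We use the theorem on sums [CIL, Theorem 3.2] in the following form. Let $w_1$ be upper semicontinuous, $w_2$ lower semicontinuous, and $\pi$ of class $C^2$. At a local maximum of $w_1(p_1)-w_2(p_2)-\pi(p_1-p_2)$, there are symmetric matrices $Y_1\le Y_2$ with
$$(D\pi,Y_1)\in\overline J^{2,+}w_1(p_1),\qquad(D\pi,Y_2)\in\overline J^{2,-}w_2(p_2).$$

**Proposition 1.** Let $u$ be a bounded subsolution and $v$ a locally bounded supersolution in an open set $O\subset\Omega_T$. Suppose that $\{v\le u\}$ is compact and that (H) holds on a neighbourhood of it. Then $u\le v$.

Theorem A follows by applying this to $v+\varepsilon/(T-t)$ and letting $\varepsilon\to0$.

*Proof.* Comparing $\theta u$ with $v$ is a familiar device for concave equations, and we iterate it. Fix $0<\theta<\min(a,1)$ and put
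$$v_j=u+(1-\theta)^{-j}(v-u),\qquad\text{so that}\qquad v_j=\theta u+(1-\theta)v_{j+1}.$$
Each $v_j$ is lower semicontinuous. Set $G(p)=F(p,\max\{u(p),v(p)\})$. Let $D_0=O$, and $D_j=\{v<u\}$ for $j\ge1$.

**Claim.** If a $C^2$ function $q$ touches $v_j$ from below at $p\in D_j$ and $Hq(p)>0$, then $\det Hq\le e^{q_t+G}f$ at $p$.

The claim implies the proposition. Suppose $v<u$ somewhere. Take $q=|z|^2-Mt$, with $M$ so large that $e^{-M+G}f<1$ on $\{v<u\}$. On this set $v_j\to-\infty$ pointwise, while elsewhere $v_j\ge\inf u$. For large $j$, the minimum of $v_j-q$ is therefore attained in $\{v<u\}$. This contradicts the claim, since $\det Hq=1$.

To prove the claim, first observe:

$(*)$ If $p_k\to p\in D_j$ and $v_j(p_k)\to v_j(p)$, then $p_k\in D_j$ for large $k$, and $\limsup G(p_k)\le G(p)$.

For $j=0$ this follows from the upper semicontinuity of $u$. For $j\ge1$, the function $v_j$ is a positive combination of the lower semicontinuous functions $v$ and $-u$, so both converge along $p_k$. By $(*)$, the claim for $v_j$ extends to limiting subjets.

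The claim holds for $j=0$. Assume it for $j$, and let $q$ touch $v_{j+1}$ from below at $p\in D_{j+1}$, with $Hq(p)>0$. We may assume that the contact is strict. Put
$$w_1=\theta u,\qquad w_2=v_j-(1-\theta)q.$$
Then $w_1-w_2$ has a strict maximum $0$ at $p$, on a small closed cylinder where (H) holds.

Over points $p_1=(t+s,z)$ and $p_2=(t,z')$ of this cylinder, maximize
$$w_1(p_1)-w_2(p_2)-\tfrac k2s^2-N_k|z-z'|^2 .$$
The maximum is nonnegative, so $|z-z'|^2=O(1/N_k)$ at a maximizer. Choose $N_k\ge k$ so large that $|f(t,z)-f(t,z')|\le e^{-k}$ there. As $k\to\infty$, semicontinuity and strictness give
$$p_1,p_2\to p,\qquad u(p_1)\to u(p),\qquad v_j(p_2)\to v_j(p),\qquad ks^2\to0.$$

Put $\tau=ks$. The theorem on sums, the induction hypothesis and $(*)$ give a Hermitian matrix $A\ge0$ with
$$\det A\ge e^{\tau/\theta+G(p)+o(1)}f(p_1),$$
$$\det\big(\theta A+(1-\theta)Hq(p_2)\big)\le e^{\tau+(1-\theta)q_t(p)+G(p)+o(1)}f(p_2).\tag{1}$$
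By the concavity of $\log\det$, these combine to give
$$f(p_1)^\theta\,(\det Hq(p))^{1-\theta}\le e^{(1-\theta)(q_t(p)+G(p))+o(1)}f(p_2).\tag{2}$$
If $f(p)>0$, letting $k\to\infty$ proves the claim for $j+1$.

Suppose $f(p)=0$. The left side of (1) is bounded below by a positive constant. Hence (1) and (2) give
$$e^{-\tau}+f(p_1)^\theta\le C'f(p_2)\longrightarrow0.$$
In particular $f(p_2)>0$ and $s>0$ for large $k$. Since $a>\theta$, $\tau s\to0$ and $\tau/k\to0$, each of $f(p_1)^a$, $e^{-a/s}$ and $e^{-k}$ is $o(f(p_2))$. But (H) gives
$$f(p_2)\le C\big(f(p_1)^a+e^{-a/s}\big)+e^{-k},$$
a contradiction. ∎

*Proof of the Corollary.* Since $f$ is bounded, only small $s$ matter in (H), and $a$ may be decreased.

1. Condition (H) is preserved by sums and by positive continuous factors, and it is trivial for time-independent densities. Let $f=e^{-1/h^2}$, where $h$ has Lipschitz constant $\Lambda$ in $t$. If $|h(t,z)|\le2\Lambda s$, then $f(t,z)\le e^{-1/(2\Lambda s)^2}$. Otherwise $|h(t+s,z)|\ge|h(t,z)|/2$, so $f(t,z)\le f(t+s,z)^{1/4}$.

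2. Put $z_0=\Phi_{-s}z$. By (D2), $f(t,z_0)\le2f(t+s,z)$, which settles the case $z=z_0$. Under either assumption on $\Phi$, we have $|z-z_0-sX(z_0)|\le\frac s4|X(z_0)|$ for small $s$, locally uniformly. If $z\ne z_0$, the quotient in (D1′) is therefore at least $1/(3s)$, and (H) follows. ∎

**The power of $s$ in (H) is sharp.** On the unit ball take $F=0$ and $f=\exp(-|t-t_0|^{-\beta})$, with $0<\beta<1$ and $0<t_0<T$. This density satisfies (H) with $e^{-a/s^\beta}$ in place of $e^{-a/s}$. The function
$$v=|z|^2+\int_0^t|\sigma-t_0|^{-\beta}d\sigma$$
is a solution: it is classical for $t\ne t_0$ and has no test functions at $t_0$. Adding $1-|z|^2$ on the single slice $t=t_0$ gives a larger subsolution with the same boundary data. So comparison fails for general continuous $f\ge0$.

## 3. Proof of Theorem B

Suppose $u>v$ somewhere. Write $Xq=dq(X)$ for the real derivative of $q$ along $X$.

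### 3.1. Freezing time

Let $\Omega\subset\{|z|<R\}$, and put
$$\tilde u=u+\delta(|z|^2-R^2),\qquad\tilde v=v+\delta/(T-t),$$
with $\delta>0$ so small that $\tilde u>\tilde v$ somewhere. Then $\tilde u$ is a subsolution, and $\tilde v$ is a supersolution for the smaller density $e^{-\delta/T^2}f$. Choose an open set $O\Subset\Omega_T$ containing the compact set $\{\tilde v\le\tilde u\}$.

Following the idea of [EGZ, DP], regularize along the flow:
$$w(t,z)=\min_{|s|\le\sigma}\big[\tilde v(t+s,\Phi_sz)+ks^2\big].$$
For small $\sigma$, each function in brackets is a supersolution in $O$. Indeed, the factor $e^{-\delta/T^2}$ absorbs the errors from (D2), from $F$, and from $|\det D\Phi_s|^2$. The minimum is attained and lower semicontinuous, so $w$ is a supersolution. For small $\sigma$ we also have $w>\tilde u$ on $\partial O$. Fix $k$ so large that all minimizers satisfy $|s|<\sigma$.

Let $M=\max_{\overline O}(\tilde u-w)>0$. **Some maximum point $(t_0,z_0)$ is a zero of $f$.** Otherwise $f>0$ on the compact set $\{w+M'\le\tilde u\}$ for some $M'\in(0,M)$. Then (H) holds near that set, and Proposition 1 gives $\tilde u\le w+M'$, which is false.

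Put $V=w(t_0,\cdot)+M-\frac\delta2|z|^2$. On a small closed ball $B$ centred at $z_0$, it has two properties.

**(I)** There are $c>0$ and a bounded psh function $U$ near $B$ such that $U+2c|z-z_0|^2\le V$, with equality at $z_0$.

**(II)** If $q$ is smooth and psh near an interior point $z$, and $V-q$ has a local minimum at $z$, then $Xq(z)\le-L(z)$. Here $L=-C-\log f(t_0,\cdot)$ for a constant $C$.

For (I), take $c=\delta/4$ and let $U$ be $u(t_0,\cdot)$ plus a suitable affine function.

For (II), put $q_1=q+\frac\delta2|z|^2$, and let $s$ be a minimizer in the definition of $w(t_0,z)$. Up to a constant, the function
$$(t,\xi)\mapsto q_1(\Phi_{t_0-t}\xi)-k(t-t_0)^2$$
touches $\tilde v$ from below at $(t_0+s,\Phi_sz)$. Its complex Hessian there is uniformly positive, and its time derivative is $-Xq(z)+O(1)$. The supersolution inequality and (D2) give (II).

After increasing $C$, property (II) also holds for $V^*=V-c|z-z_0|^2$. Since $L(z)\to+\infty$ as $z\to z_0$, we may shrink $B$ so that $L\ge1$ on $B$. We show that (I) and (II) are incompatible under either hypothesis of Theorem B.

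### 3.2. Sliding along the flow

**Lemma 2.** Let $B'\subset B$ be a closed ball, and let $\eta,s_0>0$. Let $\phi$ be psh near $\bigcup_{0\le s\le s_0}\Phi_s(B')$ and smooth where finite, with $e^\phi$ continuous. Suppose that $\phi\circ\Phi_s-V\le-\eta$ on $\partial B'$ for $0\le s\le s_0$. Then
$$m(s)=\max\Big\{-\eta,\ \max_{B'}(\phi\circ\Phi_s-V)\Big\}$$
is Lipschitz. For almost every $s$ with $m(s)>-\eta$, each maximizer $z_s$ satisfies $m'(s)\le-L(z_s)$.

In particular, if $L\ge\Lambda\ge0$ on $B'$, then $m(s)\le\max\{-\eta,m(0)-\Lambda s\}$. The same statements hold with $V^*$ in place of $V$.

*Proof.* Truncating $\phi$ from below at a very negative level makes it locally Lipschitz and does not change $m$. So $m$ is Lipschitz. If $m(s)>-\eta$, then $z_s$ is interior. The function $s'\mapsto\phi(\Phi_{s'}z_s)-V(z_s)$ touches $m$ from below at $s$. Where $m$ is differentiable, (II) therefore gives $m'(s)=X(\phi\circ\Phi_s)(z_s)\le-L(z_s)$. ∎

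Take smooth psh functions $U_j\downarrow U$ near $B$. By (I) and semicontinuity, $\varepsilon_j=\max_B(U_j-V^*)$ decreases to $0$.

Since $U-V^*<0$ on $\partial B$, the boundary hypothesis of Lemma 2 holds for $(U_{j_0},V^*)$ with some $j_0,\eta,s_0$. By monotonicity it holds for $(U_j,V^*)$ and $(U_j,V)$ for all $j\ge j_0$. Hence, for $0\le s\le s_0$,
$$U_j\circ\Phi_s-V^*\le\max\{-\eta,\varepsilon_j-s\}\quad\text{on }B.\tag{3}$$
Evaluating at $z_0$ and letting $j\to\infty$ gives $U(\Phi_sz_0)<U(z_0)$ for $s>0$. Thus $X(z_0)\ne0$.

### 3.3. Case (ii)

The hypothesis and $L\ge1$ give $L\ge a'|z-z_0|^{-2}$ on $B$, for some $a'>0$. Let $m$ be the function of Lemma 2 for $(U_j,V)$, and put $y=\varepsilon_j-m\ge0$.

Where $m>-\eta$, inequality (3) gives $c|z_s-z_0|^2\le y(s)$, so $yy'\ge a'c$ almost everywhere on that set. Therefore $y(s)\ge\min\{\eta,\sqrt{2a'cs}\}$. Evaluating at $z_0$ and letting $j\to\infty$, we obtain $\gamma>0$ with
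$$U(\Phi_sz_0)-U(z_0)\le-\tfrac\pi2\gamma\sqrt s\qquad\text{for small }s\ge0.$$

A classical argument of Carleman type rules this out. The flow extends to small complex times, so $\psi(\lambda)=U(\Phi_{\lambda^2}z_0)-U(z_0)$ is even and subharmonic near $0$. On the upper half-plane, the harmonic function
$$h(\lambda)=\operatorname{Im}(\lambda\log\lambda)-\tfrac\pi2\operatorname{Re}\lambda$$
has boundary values $-\frac\pi2|\lambda|$ and satisfies $h\le(\operatorname{Im}\lambda)\log|\lambda|$.

On a small upper half-disc, the maximum principle gives $\psi\le\gamma h+C\omega$, where $\omega$ is the harmonic measure of the semicircle. Since $\omega=O(\operatorname{Im}\lambda)$ near $0$, we get $\psi<0$ on a punctured neighbourhood of $0$. As $\psi(0)=0$, this contradicts the sub-mean inequality. ∎

### 3.4. Case (i)

We use weighted Fekete points, in the manner of Leja and Siciak (see [ST]). We also use three classical facts [R]:

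* A subharmonic function is locally a logarithmic potential plus a harmonic function.
* The supremum of a family of subharmonic functions, locally bounded above, equals its upper semicontinuous regularization off a polar set.
* Almost every circle about $0$ misses a given polar set.

Since $X(z_0)\neq0$, we may use the coordinate $\zeta$ defined by $z=\Phi_\zeta z_0$. Then
$$\frac{\langle z-z_0,X(z_0)\rangle}{|z-z_0|^2}=\operatorname{Re}\frac{X(z_0)}{z-z_0}=\operatorname{Re}\frac1\zeta+O(1).$$
Rename $\zeta$ as $z$, and let $B$ be a small disc in this coordinate. Now $z_0=0$ and $\Phi_sz=z+s$. Properties (I) and (II) and Lemma 2 persist, with a new $c$. By (D1) and $L\ge1$,
$$|\operatorname{Re}(1/z)|\le CL(z).\tag{4}$$

Near $B$, write $U+c|z|^2=\kappa p_\nu+h$. Here $\kappa>0$, $h$ is harmonic, and $p_\nu(z)=\int\log|z-\xi|\,d\nu(\xi)$ for a compactly supported probability measure $\nu$. Put $Q=(V-c|z|^2-h)/\kappa$. Then $p_\nu\le Q$ on $B$, with equality at $0$.

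**Step 1: Fekete points.** Let $\xi_0,\dots,\xi_N\in B$ maximize
$$\sum_{i<j}\log|\xi_i-\xi_j|-N\sum_iQ(\xi_i).$$
These points are distinct, and maximality gives
$$\phi_i(z):=Q(\xi_i)+\frac1N\sum_{j\ne i}\log\frac{|z-\xi_j|}{|\xi_i-\xi_j|}\le Q(z),$$
with equality at $\xi_i$. If $\xi_i$ is interior, apply (II) to $q=\kappa\phi_i+h+c|z|^2$:
$$L(\xi_i)\le C-\frac\kappa N\sum_{j\ne i}\operatorname{Re}\frac1{\xi_i-\xi_j}.$$
In particular, no $\xi_i$ equals $0$.

Multiply by $d_i=\operatorname{dist}(\xi_i,\partial B)$ and sum. Pair the terms $(i,j)$ and $(j,i)$, and use $|d_i-d_j|\le|\xi_i-\xi_j|$. This gives $\sum_{d_i>0}d_iL(\xi_i)\le CN$. Using (4) on $\frac12B$, and the boundedness of $1/z$ outside it, we obtain
$$\sum_i|\operatorname{Re}(1/\xi_i)|\le CN.\tag{5}$$

**Step 2: some $\phi_i$ nearly touches $Q$ at $0$.** Sample points independently with law $\nu$, and let $P_N$ be the monic polynomial whose zeros are the first $N$ samples. Almost surely, the empirical measures converge weakly to $\nu$ and $\frac1N\log|P_N(0)|\to p_\nu(0)=Q(0)$. Fix such a sample.

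The kernel is upper semicontinuous, so $\limsup\frac1N\log|P_N(z_N)|\le p_\nu(z)$ whenever $z_N\to z$. As $Q$ is lower semicontinuous, $\frac1N\log|P_N|\le Q+o(1)$ uniformly on $B$. Lagrange interpolation at the $\xi_i$ now gives
$$|P_N(0)|\le e^{o(N)}\sum_ie^{N\phi_i(0)}.$$
Hence, for a suitable $i=i(N)$, the functions $S_N=\kappa\phi_i+h$ satisfy
$$S_N+c|z|^2\le V\ \text{ on }B,\qquad S_N(0)\to V(0).$$

**Step 3: a lower bound.** For real $\alpha$,
$$\frac1r\int_0^r\log|1-s\alpha|\,ds\ge-Cr|\alpha|.$$
Indeed, the left side depends only on $r\alpha$, is bounded below, and is $O(r|\alpha|)$ near $0$. Since $|1-s/\xi|\ge|1-s\operatorname{Re}(1/\xi)|$, inequality (5) gives
$$\frac1r\int_0^r\big(S_N(s)-S_N(0)\big)\,ds\ge-C_0r,\tag{6}$$
with $C_0$ independent of $N$ and of small $r$.

**Step 4: an upper bound.** Let $S=(\sup_NS_N)^*$. Off a polar set in the interior of $B$, we have $S+c|z|^2\le V$. Fix $\Lambda>2C_0$. Choose a small disc $B'$ about $0$ on which $L\ge\Lambda$ and whose boundary misses that polar set.

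By semicontinuity, there are $\eta,s_0>0$ with $S(z+s)-V(z)\le-\eta$ for $z\in\partial B'$ and $0\le s\le s_0$. Lemma 2 therefore applies to every $S_N$ and gives
$$S_N(s)-V(0)\le-\Lambda s\qquad\text{for }0\le s\le\min\{s_0,\eta/\Lambda\}.$$
Average over $[0,r]$ for a fixed small $r$, and let $N\to\infty$. Together with (6), this gives $\Lambda\le2C_0$, a contradiction. ∎

## 4. The gap in [DP]

The proof of [DP, Lemma 3.3] reaches a maximum point with $f(t_0,z_0)=0$. It then applies the theorem on sums with the spatial penalty
$$\tfrac N2\big(|\xi-z_0|^2+|\eta-z_0|^2\big)$$
and asserts that the resulting matrices satisfy $Q_N^+\le Q_N^-$.

That conclusion is valid for penalties depending on $\xi-\eta$. Here the Hessian of the penalty is $NI$, and the matrix upper bound gives only $Q_N^+\le(N+\kappa N^2)I$ and $-Q_N^-\le(N+\kappa N^2)I$.

From the maximum point onward, their argument uses only these facts:

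* (D1) and (D2) hold;
* $v$ is a supersolution;
* the perturbed subsolution is strictly psh;
* both functions are Lipschitz along $\Phi$.

**For $n=2$ these facts are consistent**, so no change of penalty can derive a contradiction from them alone.

To see this, write $r=|z_1|$ and $x=\operatorname{Re}z_1$. Choose a smooth function $\chi(\sigma)\ge\max(1,\sigma)$ that equals $1$ for $\sigma\le\frac12$ and equals $\sigma$ for $\sigma\ge2$. On the unit ball, put
$$W_1=3x\log r+6r,\qquad W_2=r\,\chi(|z_2|^2/r),\qquad W=W_1+W_2,$$
extended continuously to $r=0$. Then $W_1$ is psh, since $\Delta W_1=6(x+r)/r^2\ge0$. Also $W_2\ge|z|^2/2$.

For $r>0$ we have $W_x=3\log r+O(1)$ and $D^2W=O(1/r)$. Hence $e^{W_x}|\det HW|=O(r)$, and
$$g=e^{W_x}|\det HW|+e^{-1/|z|}$$
extends to a bounded continuous function vanishing only at $0$.

Where $|z_2|^2<r/2$, the function $W$ is independent of $z_2$, so $g=e^{-1/|z|}$. Elsewhere $r/|z|^2\le2$. Thus $g\le\exp(b-r/|z|^2)$ for some $b$.

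Take $\Omega=\{|z|<\frac12\}$, $T=\frac12$, $F=0$, and
$$\Phi_sz=z+se_1,\qquad f=g(z-te_1),\qquad v=W(z-te_1).$$
Then (D1) and (D2) hold. Where $z_1\ne t$, the function $v$ is smooth and $|\det Hv|\le e^{v_t}f$. Where $z_1=t$, it has no lower test function, because its $x$-derivative is $-\infty$. So $v$ is a supersolution.

Finally, the function
$$\tilde u=W_1(z-te_1)+\tfrac14|z-te_1|^2-(t-\tfrac14)^2$$
is strictly psh, and both $\tilde u$ and $v$ are Lipschitz along $\Phi$. Yet $\tilde u-v$ has a strict interior maximum at $(\frac14,\frac14e_1)$, which is a zero of $f$.

The function $\tilde u$ is not a subsolution. The example therefore refutes the argument of [DP], but not the statement of their theorem.
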